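\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Hbar}{\overline{\mathcal H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title[Divisor sums and hyperelliptic curves]{MacMahon's sum-of-divisors functions and hyperelliptic curves on simple abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
MacMahon's generalized divisor sums were predicted to count the hyperelliptic curves in a primitive class on a generic abelian surface. We prove that, when combined with Chebyshev polynomials, they count the hyperelliptic curves of any fixed genus in every curve class on every simple abelian surface, up to a power-saving error which is uniform in the surface and in the class. No genericity or transversality is assumed. In genus at least four we also show that almost all of the curves in a large multiple of a given class are immersed, and that their moduli become equidistributed.
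\end{abstract}

\maketitle

\section{Introduction}

Write $\sigma_k(n)=\sum_{a\mid n}a^k$. The generating function of $\sigma_1$ is the case $k=1$ of MacMahon's series \cite{MacMahon}
\[
A_k(q)=\sum_{0<m_1<\cdots<m_k}\frac{q^{m_1+\cdots+m_k}}{(1-q^{m_1})^2\cdots(1-q^{m_k})^2},\qquad A_0=1 .
\]
Andrews and Rose \cite{AR} showed that these series are quasi-modular, using the Chebyshev polynomials $T_k(\cos u)=\cos ku$. From the same two ingredients we define polynomials $P_d(y)$ and, whenever $m^2\mid d$, rational numbers $H_g(d,m)$ by
\begin{gather*}
\sum_{d\ge0}P_d(y)q^d=\frac{y^2}{4}\Big(\sum_{k\ge0}A_k(q)y^k\Big)^4,\\
\sum_{g\ge2}H_g(d,m)\,y^{g+1}=\sum_{k\mid m}\frac1{k^3}\,P_{d/k^2}\big(2-2T_k(1-\tfrac12y)\big).
\end{gather*}

The motivation of \cite{AR} was the following problem. Let $A$ be a complex abelian surface and $\beta\in H_2(A,\Z)$ an ample class. Put $d=\beta^2/2$, and let $m$ be the largest integer dividing $\beta$. A \emph{hyperelliptic curve of genus $g$} on $A$ is an integral curve $D\subset A$ whose normalization $C$ is hyperelliptic of genus $g$. By a theorem of Pirola \cite{Pirola}, the class $\beta$ contains only finitely many of these up to translation, and one asks for their number.

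Let $\mu(D)$ be the length of the deformation space, modulo translations, of the map $C\to A$ with $C$ remaining hyperelliptic. We will see that $\mu(D)=1$ exactly when this map is an immersion. Let $\Stab(D)$ be the finite group of translations preserving $D$, and set
\[
N_g(A,\beta)=\sum_D\frac{\mu(D)}{|\Stab(D)|},
\]
the sum being over translation classes. Thus $d^2N_g(A,\beta)$ is the number of such curves in a fixed linear system, with multiplicity.

For $g=2$ this number is known in all classes \cite[Theorem 1]{BOPY}. In higher genus, Rose \cite{Rose} treated primitive classes on a generic surface, assuming the crepant resolution conjecture and certain genericity statements. Bryan, Oberdieck, Pandharipande and Yin \cite[Theorem 4]{BOPY} corrected the resulting numbers to $H_g(d,1)$, and proved this formula for irreducible classes under a transversality hypothesis. The genera which occur on a general surface of type $(1,d)$ are studied in \cite{KLM}, and some of the predicted numbers with $d\le15$ have been confirmed by explicit constructions; see \cite{BGS} and the references there. In an imprimitive class, however, reducible curves cannot be avoided, and on a given surface (one defined over a number field, say) there are no parameters with which to arrange transversality.

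Recall that $A$ is \emph{simple} if it contains no elliptic curve. Our main theorem needs no other hypothesis.

\begin{theorem}\label{thm_main}
Let $g\ge3$ and $\eps>0$. For every simple abelian surface $A$ and every ample class $\beta$ on $A$,
\[
N_g(A,\beta)=H_g(d,m)+O\big(d^{2g-4+\eps}\big),
\]
where the implied constant depends only on $g$ and $\eps$.
\end{theorem}

The main term is larger than the error by almost a full power of $d$.

\begin{corollary}\label{cor_explicit}
For $g\ge4$ we have, with the same uniformity,
\[
N_g(A,\beta)=\gamma_g\sum_{k\mid m}k^{2g-1}\sigma_{2g-3}(d/k^2)+O\big(d^{2g-4+\eps}\big),
\qquad
\gamma_g=\frac{8(g-1)(4^g-1)}{(2g+2)!\,|B_{2g-2}|},
\]
where $B_{n}$ denotes a Bernoulli number. For $g=3$ this holds with error $O(d^{5/2+\eps})$.
\end{corollary}

\begin{corollary}\label{cor_exist}
For each $g\ge2$ there is a $d_0$ such that, on every simple abelian surface, every ample class with $d\ge d_0$ contains a hyperelliptic curve of genus $g$.
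\end{corollary}

Our last theorem removes the multiplicities. Give $A$ the flat K\"ahler metric of volume one whose K\"ahler form is Poincar\'e dual to $\beta/\sqrt d$, and let $\ell(A,\beta)$ be the length of a shortest closed geodesic. This is unchanged when $\beta$ is replaced by a multiple. Let $\mathcal H_g$ be the moduli stack of hyperelliptic curves, and let $\omega_g=c_g(\E)\wedge c_{g-1}(\E)$ be the product of Chern forms of the Hodge bundle $\E$ with its Hodge metric. It is a form of top degree on $\mathcal H_g$.

\begin{theorem}\label{thm_equi}
Let $g\ge4$, and let $(A,\beta)$ run through a sequence in which $A$ is simple, $d\to\infty$, and $\ell(A,\beta)$ is bounded away from zero. Then the number of translation classes of immersed hyperelliptic curves of genus $g$ and class $\beta$ with trivial stabilizer is asymptotic to $H_g(d,m)$. Their moduli become equidistributed in $\mathcal H_g$ for the probability measure proportional to $\omega_g$.
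\end{theorem}

These statements are asymptotic, and we do not obtain an exact formula. In particular, for $g\ge4$ only the leading Eisenstein part of $H_g$ is larger than the error term.

To prove Theorem \ref{thm_main} we compare $N_g$ with a Gromov--Witten invariant, which we evaluate using the multiple cover formula of Blomme and Carocci \cite{BC}. The difference is a sum of excess contributions from degenerate maps, whose scheme structure is unknown. The main point is that these contributions can be bounded without being computed: the equations of the moduli space are linear in the homotopy class of the map, and so belong to finitely many o-minimal families. The definability of periods on which this rests is familiar from \cite{PS,BKT}. Equidistribution of transverse Hodge loci on compact sets was established in great generality by Tayou and Tholozan \cite{TT}. Lemmas \ref{lem_circle} and \ref{lem_volume} are an explicit version of that principle, and Theorem \ref{thm_main} supplies the matching upper bound. Section \ref{section_applications} gives some consequences.

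\section{Proofs}

Until the proof of Theorem \ref{thm_equi}, implied constants depend only on $g$ and $\eps$, and $\eps$ may change from line to line. Let $\Hbar_g\subset\Mbar_g$ be the closure of $\mathcal H_g$, a smooth stack of dimension $2g-1$. Its class is tautological \cite{FP2}, and by \cite{FP1} the classes $\lambda_i=c_i(\E)$ satisfy
\begin{equation}\label{hodge}
I_g:=\int_{\Hbar_g}\lambda_g\lambda_{g-1}=\frac{(4^g-1)|B_{2g}|}{2g\,(2g+2)!}.
\end{equation}
The virtual counterpart of $N_g(A,\beta)$ is the reduced Gromov--Witten invariant
\[
V_g(\beta)=\frac1{2g-2}\int_{[\Mbar_{g,1}(A,\beta)]^{\rm red}}\ev^*(\mathrm{pt})\,\psi\,[\Hbar_g].
\]
Its evaluation in \cite{BOPY} is conditional, so we begin by proving the part that we need.

\begin{lemma}\label{lem_virtual}
For $g\ge2$ we have $V_g(\beta)\ll m\,d^{2g-3+\eps}$. The formulae of Theorem \ref{thm_main} and Corollary \ref{cor_explicit} hold with $V_g(\beta)$ in place of $N_g(A,\beta)$.
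\end{lemma}

\begin{proof}
Let $v_g(n)$ be the value of $V_g$ on the class $[E]+n[E']$ in a product $E\times E'$ of elliptic curves. The multiple cover formula, conjectured in \cite{Ob} and proved in \cite{BC}, expresses the invariant with one point insertion and a tautological class of codimension $a$ on $\Mbar_{g,1}$ as the sum, over $k\mid m$, of $k^{3g-2-a}$ times the same invariant in a primitive class of square $\beta^2/k^2$. Here $a=g-1$, so
\begin{equation}\label{mcf}
V_g(\beta)=\sum_{k\mid m}k^{2g-1}v_g(d/k^2).
\end{equation}

By \cite[Section 4]{BOPY}, the series of genus $g$ descendent invariants in the classes $[E]+n[E']$, $n\ge0$, is quasi-modular of pure weight $2g-4+e$, where $e$ is the total degree of the insertions in $H^*(E')$. The splitting formula extends this to tautological classes. Indeed, a non-separating node lowers $g$ by one and inserts a diagonal, which raises $e$ by two. At a separating node one side carries the ordinary virtual class, and this vanishes unless that side is contracted and of genus zero. Hence $\sum_{n\ge0}v_g(n)q^n$ is quasi-modular of weight $2g-2$.

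We compute its constant term. Put
\[
c_n=\frac1{2g-2}\int_{[\Mbar_{g,1}(E,n)]^{\rm vir}}\ev^*(\mathrm{pt})\,\psi\,\lambda_{g-1}[\Hbar_g].
\]
Then $c_0=(-1)^gI_g$. Also $v_g(0)=(-1)^{g-1}c_1$, because the reduced obstruction bundle in the direction of $E'$ is the kernel of a surjection $\E^\vee\to\mathcal O$. Degenerating $E$ to a nodal curve, as in \cite{OP}, writes the class with one point insertion in terms of double ramification cycles as
\[
\sum_{l\ge0}\frac1{l!}\sum_{w_1,\dots,w_l>0}\ \prod_{i=1}^l\frac{w_iq^{w_i}}{1-q^{w_i}}\ \mathrm{gl}_*\mathrm{DR}_{g-l}(0,w_1,-w_1,\dots,w_l,-w_l),
\]
where $\mathrm{gl}$ glues the $l$ pairs of points. The factor $\lambda_{g-1}$ kills the terms with $l\ge2$. For $l=1$ it restricts the integral to curves of compact type, on which the cycle is homogeneous of degree $2g-2$ in $w_1$ by Hain's formula \cite{Hain}. So $c_n=c_1\sigma_{2g-1}(n)$ for $n\ge1$. Since $\sum c_nq^n$ is quasi-modular of weight $2g$ \cite{OP}, it equals $c_0E_{2g}$, where $E_{2g}=1-\frac{4g}{B_{2g}}\sum\sigma_{2g-1}(n)q^n$. Therefore
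\begin{equation}\label{constant}
v_g(0)=\frac{4g}{B_{2g}}I_g=(-1)^{g+1}\frac{2(4^g-1)}{(2g+2)!}.
\end{equation}

On the other side, set $y=2-2\cos u$. The product formula for the theta function gives
\[
2\sin\tfrac u2\sum_kA_ky^k=2\sin\tfrac u2\prod_{n\ge1}\Big(1+\frac{yq^n}{(1-q^n)^2}\Big)
=u\exp\Big(\sum_{j\ge1}\frac{(-1)^jB_{2j}}{2j\,(2j)!}E_{2j}u^{2j}\Big).
\]
Let $w_g(n)$ be the coefficient of $u^{2g+2}$ in $P_n(2-2\cos u)$. Then $\sum w_g(n)q^n$ is also quasi-modular of weight $2g-2$. Its constant term is read off from $\frac14y^2=\frac14(6-8\cos u+2\cos2u)$, and agrees with \eqref{constant}.

It follows that $v_2=w_2$. A quasi-modular form of weight four is determined by its first two coefficients, and $v_3(1)=w_3(1)$ by \cite[Theorem 4]{BOPY}, whose hypothesis holds for a generic principal polarization because the theta divisor is smooth. So $v_3=w_3$ as well. In general a quasi-modular form of weight $2g-2$ is a combination of $E_{2g-2}$, of derivatives of Eisenstein series of lower weight, and of cusp forms and their derivatives. For $g\ge3$, therefore, \eqref{constant} shows that each of $v_g(n)$ and $w_g(n)$ equals
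\[
\gamma_g\sigma_{2g-3}(n)+O(n^{2g-4+\eps}).
\]
Summed as in \eqref{mcf}, this error becomes $d^{2g-4+\eps}\sum_{k\mid m}k^{7-2g}$. As $m\le\sqrt d$, we obtain the formula of Corollary \ref{cor_explicit}, and also
\[
V_g(\beta)=W_g+O(d^{2g-4+\eps}),\qquad W_g:=\sum_{k\mid m}k^{2g-1}w_g(d/k^2).
\]
Both $V_h$ and $W_h$ are $O(md^{1+\eps})$ for $h=2$, and $O(d^{2h-3+\eps})$ for $h\ge3$. Finally $2-2T_k(1-\frac12y)=2-2\cos ku$, so that $\sum H_g(d,m)y^{g+1}=\sum W_gu^{2g+2}$. Hence $H_g(d,m)-W_g$ is a fixed linear combination of the $W_h$ with $2\le h<g$, and the lemma follows.
\end{proof}

We next write down equations for the moduli space. Fix a finite flat cover $Y\to\Hbar_g$, of degree $\delta$ say, by a smooth projective variety \cite{KV}, and let $\pi:\mathcal C\to Y$ be the family of curves. Write $A=U/\Lambda$ with $U=\C^2$, and put $\F=R^1\pi_*\mathcal O\otimes U=\E^\vee\oplus\E^\vee$. A class $\varphi\in H^1(C_y,\Lambda)$ is a homotopy class of maps $C_y\to A$, and we denote its degree by $Q(\varphi)\in H_2(A,\Z)=\bigwedge^2\Lambda$.

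Let $T$ be the part of the \'etale space of the sheaf $R^1\pi_*\Lambda$ on which $Q=\beta$. The first cohomology of a nodal curve injects into that of every nearby curve, so $T$ is Hausdorff, and it is a complex manifold locally isomorphic to $Y$. The map $R^1\pi_*\Lambda\to\F$ gives a holomorphic section $\xi$ of $\F$ on $T$, whose value at $(y,\varphi)$ we write as $\xi_\varphi(y)$. Let $Z\subset T$ be its zero scheme. The exact sequence
\[
0\to\Lambda\to\mathcal O\otimes U\to A(\mathcal O)\to0
\]
on $\mathcal C$, taken after any base change, shows that $Z$ represents maps $f:C_y\to A$ of class $\beta$ modulo translation. Since $A$ contains no rational curves, stable maps to $A$ have stable domains. Thus $\Mbar_g(A,\beta)\times_{\Mbar_g}Y$ is an $A$-torsor over $Z$, and $Z$ is compact.

Relative to $Y$, the reduced obstruction theory has tangent space $U$, and its obstruction bundle is the kernel of a surjection $\F\to\mathcal O$. This kernel has rank $2g-1=\dim Y$ and the same Chern class as $\F$. The reduced class is therefore pulled back from the zero-dimensional part of $c(\F)\cap s(Z,T)$, where $s$ denotes the Segre class \cite{BF,Fulton}. Over a point of $Z$ the integral of $\ev^*(\mathrm{pt})\psi$ is $2g-2$, and so
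\[
\delta\,V_g(\beta)=\int_Zc(\F)\cap s(Z,T).
\]
The points of $Z$ at which $C_y$ is smooth and $f$ is birational onto its image form an open set, which is finite by Pirola's theorem. There $Z$ has the expected dimension, so each point contributes its length. If $Z'$ denotes the rest of $Z$, we get
\begin{equation}\label{difference}
\delta\,\big(V_g(\beta)-N_g(A,\beta)\big)=\int_{Z'}c(\F)\cap s(Z',T).
\end{equation}

For a smooth curve $C$, the derivative of $\xi$ at a zero is dual to the multiplication map from $U^\vee\otimes H^0(K_C)$ to the invariant part of $H^0(2K_C)$. Identify $H^0(K_C)$ with the binary forms of degree $g-1$, and let $p_1,p_2$ correspond to the components of $df$. The map becomes $(a_1,a_2)\mapsto a_1p_1+a_2p_2$, which is onto the forms of degree $2g-2$ precisely when $p_1$ and $p_2$ are coprime. This shows that $\mu(D)=1$ if and only if $f$ is an immersion.

Fix a finite semi-algebraic triangulation of $Y$ compatible with the stratification by dual graphs. On an open simplex $\sigma$ the sheaf $R^1\pi_*\Z$ is constant, with fibre $\Gamma_\sigma$ say, and each element of $\Gamma_\sigma$ extends to the open star $\St(\sigma)$. Let $\Pi(A,\beta)$ be the number of pairs $(\sigma,\varphi)$, with $\varphi\in\Gamma_\sigma\otimes\Lambda$, for which $\sigma\times\{\varphi\}$ meets $Z'$.

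\begin{lemma}\label{lem_bound}
The right side of \eqref{difference}, and the number of isolated points of $Z'$, are both $O(\Pi(A,\beta))$.
\end{lemma}

\begin{proof}
The section $\xi_\varphi$ on $\St(\sigma)$ is defined for all $\varphi\in\Gamma_\sigma\otimes\C^2$, is linear in $\varphi$, and does not involve $A$. We claim that it is definable in the o-minimal structure $\R_{\rm an,exp}$ \cite{DM}. Near a point of $Y$, let $t_1,\dots,t_k$ be the smoothing parameters of the nodes. By the nilpotent orbit theorem, each entry of $\xi_\varphi$ has the form $h_0+\sum h_i\log t_i$ with the $h_i$ holomorphic, where $\log t_i$ occurs only if $\varphi$ is nonzero on the $i$-th vanishing cycle. A continuous branch of the logarithm of a nowhere vanishing definable function is definable, by cell decomposition. Since $Y$ is compact, the claim follows. In a definable family of sets the number of connected components is bounded, and this gives the second assertion.

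Fix a finite-dimensional space $\mathcal S$ of smooth semi-algebraic sections of $\F$ on $Y$ which spans every fibre, and put $n=2g-1$. A general hyperelliptic curve has no non-constant map to $A$, so $Z'$ is nowhere dense in $T$. Blow it up, and let $\Delta$ be the exceptional divisor. Near $\Delta$, the section $\xi$ is the image of the canonical section of $\mathcal O(\Delta)$ under an embedding of bundles $\mathcal O(\Delta)\subset\F$. The quotient $\F/\mathcal O(\Delta)$ has rank $n>\dim\Delta$, and $\F$ has rank $n+1>\dim Y$. By Sard's theorem, a general $\eta\in\mathcal S$ therefore vanishes nowhere and lies in $\mathcal O(\Delta)$ at no point of $\Delta$.

Let $\F'=\F/\C\eta$, a smooth complex bundle of rank $n$. Near $\Delta$ it splits as $\mathcal O(\Delta)\oplus\F''$, and the image $\xi'$ of $\xi$ is the canonical section of the first summand. So $\xi'$ vanishes only on $Z'$ in a small compact neighbourhood $T'$ of $Z'$. Its Euler number on $T'$ can be computed on the blow-up, and is
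\[
\int_\Delta c_{n-1}(\F'')=\int_\Delta\frac{c(\F)}{1+\Delta}=\int_{Z'}c(\F)\cap s(Z',T).
\]
This Euler number is also the signed number of zeros in $T'$ of the image of $\xi-\tau$ in $\F'$, for a small general $\tau\in\mathcal S$, and these zeros are transverse. We may assume that $T'$ is covered by the $\Pi(A,\beta)$ open sets $\St(\sigma)\times\{\varphi\}$. In each of them the zeros are isolated points of
\[
\{y\in\St(\sigma):\ \xi_\varphi(y)-\tau(y)\in\C\eta(y)\}.
\]
These sets form a definable family with parameters $(\varphi,\tau,\eta)$, so they have a bounded number of isolated points.
\end{proof}

It remains to count the degenerate maps, and this is where simplicity is used. We write $d(\gamma)$ and $m(\gamma)$ for the invariants of an ample class $\gamma$.

\begin{lemma}\label{lem_count}
Let $A$ be simple. If $g=2$ then $Z'$ is empty. If $g\ge3$, and if $N_h(A,\gamma)\ll m(\gamma)d(\gamma)^{2h-3+\eps}$ for all $2\le h<g$ and all ample $\gamma$, then
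\[
\Pi(A,\beta)\ll d^{2g-4+\eps}.
\]
\end{lemma}

\begin{proof}
As $A$ is simple, its N\'eron--Severi lattice has rank at most three and no nonzero isotropic vector, and every curve on $A$ is ample. The positive definite form $|\gamma|^2=(\gamma\cdot\beta)^2/d-\gamma^2$ satisfies $|\gamma|^2\ge|\gamma^2|\ge2$ for $\gamma\neq0$. If $\gamma\ne0$ and $\beta-\gamma$ are effective, then $|\gamma|^2\le4d$, $d(\gamma)\le d$ and $m(\gamma)\le\sqrt d$. Summing over all such $\gamma$, a packing argument gives
\begin{equation}\label{classes}
\sum_\gamma m(\gamma)\ll\sum_{k\le\sqrt d}k\,(\sqrt d/k)^3\ll d^{3/2}.
\end{equation}

Let $f:C\to A$ be a point of $Z'$. The curve $C$ has an involution $\iota$ with quotient of genus zero, acting on $H^1(C,\Z)$ as $-1$. So $f+f\iota$ is constant, and after a translation $f\iota=-f$. Let $X=X_1\sqcup\dots\sqcup X_r$ be the normalization of the union of the components which $f$ does not contract. Let $D=D_1\sqcup\dots\sqcup D_l$ be the normalization of $f(C)$, and let $h_j$ and $\beta_j$ be the genus and class of $D_j$. All these curves have genus at least two. Hence $\iota$ preserves each $X_i$, and $-1$ induces a hyperelliptic involution on each $D_j$. In particular the Weierstrass points of $D_j$ map to $A[2]$, so each translation class contains at most $16$ possible images of $D_j$. By the Riemann--Hurwitz formula, $\beta=\sum e_j\beta_j$ with $1\le e_j<g$.

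Put $t=g-\sum h_j\ge0$. If $l=1$ and $t=0$, then $C=X_1=D_1$, which is excluded on $Z'$. So all $h_j<g$, and this settles the case $g=2$. For $g\ge3$, given the $h_j$ and $e_j$, the classes $\beta_1,\dots,\beta_{l-1}$ determine $\beta_l$. Stabilizers of curves of genus less than $g$ have bounded order. By the hypothesis and \eqref{classes}, the number of possibilities for $D\to A$ with given $l$ and $t$ is therefore
\begin{equation}\label{images}
\ll d^{\frac32(l-1)}\,d^{\frac12}\prod_jd^{2h_j-3+\eps}=d^{\,2g-\frac52-2t-\frac32(l-1)+\eps}.
\end{equation}

We now describe how $C$ is assembled from $X$. Call a connected component of the union of the nodes and the contracted components of $C$ a \emph{junction}, and call the points of $X$ which map to it its \emph{feet}. The map $f$ is constant on each junction. Let $G$ be the bipartite graph whose vertices are the $X_i$ and the junctions, and whose edges are the feet. Its first Betti number $b$ satisfies $b+\sum g(X_i)\le g$, whence
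\[
t\ge b+2(r-l).
\]
Since $H^1(G)$ injects into $H^1(C)$, the quotient $G/\iota$ is a tree. Suppose that $\iota$ exchanges $p$ pairs of feet and $p'$ pairs of junctions. Comparing Euler characteristics gives $b=p-p'$. A junction moved by $\iota$ embeds in $C/\iota$, so it is a node or a tree of rational curves, and by stability it has at least two feet. Thus $2p'\le p$, and so $p\le2b$. When $r=1$ such a junction would give a cycle in $G/\iota$. In that case every junction is fixed by $\iota$ and maps to $A[2]$, and $p=b$.

Let $\Sigma\subset D$ be the set of points lying over $A[2]$ or over a singular point of $f(C)$. The arithmetic genus of $f(C)$ is at most $d+1$, and a point with $k$ branches has $\delta$-invariant at least $\binom k2$. Hence $\Sigma$ has $O(d)$ points, of which $O(\sqrt d)$ lie over $A[2]$. For each foot, record its image in $D$ if this lies in $\Sigma$, and otherwise call the foot free. A foot fixed by $\iota$ maps to a Weierstrass point, and the record of any foot determines that of its conjugate. So for a given $D\to A$ there are $O(d^p)$ possible records, and $O(d^{p/2})$ if $r=1$. Multiplying by \eqref{images}, we find the following exponents of $d$, up to $\eps$:
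\begin{align*}
l\ge2:&\quad p\le2t, &&\text{exponent at most } 2g-4;\\
l=1,\ r\ge2:&\quad p\le 2t-4, &&\text{exponent at most } 2g-\tfrac{13}2;\\
l=r=1:&\quad p\le t,\ t\ge1, &&\text{exponent at most } 2g-\tfrac52-\tfrac32t\le2g-4.
\end{align*}

It remains to check that one map $D\to A$ and one record account for only $O(1)$ pairs $(\sigma,\varphi)$. Fix $\sigma$. Over it the components and nodes of $C_y$ can be labelled consistently, and we fix the set of components which make up $X_y$. Consider the set of pairs $(y,\kappa)$, where $y\in\sigma$ and $\kappa:X_y\to D$ is a finite map which sends each recorded foot to its recorded point, and the free feet of each junction to a common point. The composite $X_y\to D\to A$ extends over the junctions to a map $C_y\to A$ which depends continuously on $(y,\kappa)$. So $\varphi$ is constant on each connected component of this set. The set itself is defined in terms of the pointed curve $D$ alone, and $\kappa$ has bounded degree. It is thus a fibre of one of finitely many semi-algebraic families depending only on $g$, and it has $O(1)$ connected components.
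\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} and its corollaries]
By \eqref{difference} and Lemma \ref{lem_count} we have $N_2=V_2$. Suppose that $N_h=V_h+O(d^{2h-4+\eps})$ for $2\le h<g$. By Lemma \ref{lem_virtual} the hypothesis of Lemma \ref{lem_count} holds, and then \eqref{difference} and Lemma \ref{lem_bound} give $N_g=V_g+O(d^{2g-4+\eps})$. Theorem \ref{thm_main} and Corollary \ref{cor_explicit} now follow from Lemma \ref{lem_virtual}. The main term in Corollary \ref{cor_explicit} is at least $\gamma_gd^{2g-3}$, and $N_2=\sum_{k\mid m}k^3\sigma_1(d/k^2)$ is positive, which proves Corollary \ref{cor_exist}.
\end{proof}

For Theorem \ref{thm_equi} we must produce immersed curves in the expected number. Choose unitary coordinates on $U=\C^2$ for the metric of the introduction. Then $\Lambda$ has covolume one and, by Mahler's criterion, stays in a compact set of lattices. Moreover $\beta=X^2\beta_0$, where now $X=d^{1/4}$ and $\beta_0=e_1\wedge ie_1+e_2\wedge ie_2\in\bigwedge^2_\R U$. For a smooth curve $C$, a symplectic basis identifies $H^1(C,U)$ with $U^{2g}$, and
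\[
Q(a_1,b_1,\dots,a_g,b_g)=\sum_ia_i\wedge b_i .
\]
The point $\beta_0$ is a regular value of $Q$. We give $Q^{-1}(\beta_0)$ the quotient $\rho$ of the Euclidean measures on $U^{2g}$ and $\bigwedge^2_\R U$, and we write $e(x)=e^{2\pi ix}$.

\begin{lemma}\label{lem_circle}
Let $g\ge4$, and let $\Phi$ be a continuous function on $U^{2g}$ with compact support. As $d\to\infty$,
\[
\sum_{\varphi\in\Lambda^{2g},\ Q(\varphi)=\beta}\Phi(\varphi/X)
=\frac{\sum_{k\mid m}k^{2g-1}\sigma_{2g-3}(d/k^2)}{\zeta(2g)\zeta(2g-2)}\int\Phi\,d\rho+o(d^{2g-3}).
\]
\end{lemma}

\begin{proof}
We use the circle method. By uniform approximation we may take $\Phi=\prod F_i(a_i)G_i(b_i)$ with smooth compactly supported factors. Identify $\Lambda$ with $\Z^4$ by a basis of bounded length. The sum is $\int\prod_iS_i(\alpha)\,e(-\alpha(\beta))\,d\alpha$, where $\alpha$ runs over the torus $\R^6/\Z^6$ of alternating forms and
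\[
S_i(\alpha)=\sum_{a,b\in\Z^4}F_i(a/X)G_i(b/X)\,e(\alpha(a\wedge b)).
\]
Let $R(\alpha)$ be the number of $a\in\Z^4$ with $|a|\le X$ and $\|\alpha a\|\le1/X$, where $\|\cdot\|$ is the distance to the nearest integer vector in the maximum norm. Poisson summation in $b$, followed by the box principle, gives $S_i(\alpha)\ll X^4R(\alpha)$. Conversely, $X^4R(\alpha)$ is at most a sum of the same shape in which $F$ and $\widehat G$ are non-negative and at least $1$ on the unit cube. Therefore $X^{12}\int R^3\,d\alpha$ is bounded by a constant times the number of solutions of size $O(X)$ of
\[
a_1\wedge b_1+a_2\wedge b_2+a_3\wedge b_3=0 .
\]
A solution is a $4\times6$ matrix whose rows span an isotropic subspace of the symplectic space $\Q^6$. Let $M$ be the lattice of integer points of this subspace, of rank $j\le3$. Its successive minima are $O(X)$, so $\det M\ll X^j$ and $M$ accounts for $O((X^j/\det M)^4)$ solutions. There are $O(L^6)$ primitive sublattices of $\Z^6$ of determinant at most $L$ \cite{Schmidt}, and $O(L^4)$ Lagrangian ones \cite{FMT}. Summing over $M$ gives $O(X^{12}\log X)$ solutions, and so $\int R^3\,d\alpha\ll\log X$.

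Fix a small $\eta>0$. The set where $R(\alpha)\le X^{4-\eta}$ then contributes
\[
O\big(X^{4g}X^{(4-\eta)(g-3)}\log X\big)=o(X^{8g-12})=o(d^{2g-3}).
\]
If $R(\alpha)>X^{4-\eta}$, then in each coordinate direction some line contains $\gg X^{1-\eta}$ of the vectors $a$. Taking differences, for each entry $\alpha_{ij}$ there are $\gg X^{1-\eta}$ integers $|n|\le2X$ with $\|n\alpha_{ij}\|\le2/X$. By Vinogradov's lemma \cite[Lemma 3.2]{GT}, we have $\alpha=r+\theta$ with $r$ rational of denominator at most $X^{O(\eta)}$ and $|\theta|\le X^{O(\eta)-2}$.

On these major arcs, Poisson summation in $a$ and $b$ gives
\[
S_i(r+\theta)=\nu(r)^{-2}X^8J_i(X^2\theta)+O(X^{-N})
\]
for every $N$. Here $J_i(\theta)=\iint F_i(a)G_i(b)e(\theta(a\wedge b))\,da\,db$, and $\nu(r)$ is the product of the denominators of $r_1$ and $r_2$ when $r$ is put in the form $r_1\,x_1\wedge x_2+r_2\,x_3\wedge x_4$ by an integral change of basis. We have $J_i(\theta)\ll(1+|\theta|)^{-2}$, and $\nu(r)$ is at least the denominator of $r$. As $2g\ge8$, the singular integral and series converge absolutely and uniformly. The former is $\int\Phi\,d\rho$ by Fourier inversion, so our sum is
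\[
d^{2g-3}\Big(\mathfrak S\int\Phi\,d\rho+o(1)\Big),\qquad\mathfrak S=\sum_{r\in\Q^6/\Z^6}\nu(r)^{-2g}e(-r(\beta)).
\]

To evaluate $\mathfrak S$, note that $\nu(r)$ divides $n$ if and only if $x=nr$ is integral and its Pfaffian is divisible by $n$. Hence
\[
\zeta(2g)\mathfrak S=\sum_{n\ge1}n^{-2g-1}\sum_{t\bmod n}\ \sum_{x\in(\Z/n)^6}e\Big(\frac{t\Pf(x)-x(\beta)}n\Big).
\]
The Pfaffian is a sum of three hyperbolic planes, and $\Pf(\beta)=d$. Put $k=(t,n)$, $n=kn'$ and $t=kt'$. The sum over $x$ vanishes unless $k\mid m$, and in that case it equals $n^3k^3e(-\overline{t'}\,(d/k^2)/n')$, where $\overline{t'}$ is the inverse of $t'$ modulo $n'$. The sum over $t'$ is then a Ramanujan sum, and Ramanujan's formula for the Dirichlet series of these sums gives
\[
\zeta(2g)\mathfrak S=\frac1{\zeta(2g-2)}\sum_{k\mid m}k^{5-2g}\sigma_{3-2g}(d/k^2).
\]
Multiplying by $d^{2g-3}$ completes the proof.
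\end{proof}

Let $\Omega$ be a small ball in the coarse space of $\mathcal H_g$, consisting of curves whose only automorphisms are $1$ and $\iota$, and choose a family of curves with a symplectic basis over it. For $\varphi\in U^{2g}$, let $n_\Omega(\varphi)$ be the number of zeros of $\xi_\varphi$ in $\Omega$ at which the derivative is injective. The next computation is of Kac--Rice type; compare \cite{DSZ}.

\begin{lemma}\label{lem_volume}
The function $n_\Omega$ is lower semicontinuous on $Q^{-1}(\beta_0)$, and
\[
\int n_\Omega\,d\rho=\frac{(2\pi)^{4g-2}}{(2g-1)!\,(2g-3)!}\int_\Omega\omega_g .
\]
\end{lemma}

\begin{proof}
Write $\varphi=(\varphi_1,\varphi_2)\in H^1(C,\C)^2$. As coordinates of $Q(\varphi)$ we may take the Hermitian matrix $P_{ab}=\frac i2\int\varphi_a\wedge\overline{\varphi}_b$ and the number $w=\int\varphi_1\wedge\varphi_2$. The Euclidean measure is then $dP\,d^2w$, where $dP=dP_{11}\,dP_{22}\,d^2P_{12}$, and $\beta_0$ is the point $P=1$, $w=0$. Let $I(P)$ be the integral of $n_\Omega$ over the fibre of $Q$ above $(P,0)$. The action of $GL_2(\C)$ preserves $n_\Omega$, and it scales the measures on source and target by $|\det|^{4g}$ and $|\det|^6$. So $I(P)=I(1)(\det P)^{2g-3}$ for $P>0$. From $\int_{P>0}(\det P)^{a-2}e^{-\tr P}dP=\pi\Gamma(a)\Gamma(a-1)$ we obtain
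\[
J:=\int_{P>0}I(P)\,(\tr P)\,e^{-2\pi\tr P}\,dP=\frac{(2g-1)!\,(2g-3)!}{(2\pi)^{4g-2}}\,I(1).
\]

We compute $J$ in a second way. The total space of $\E^{\oplus2}$ over $\Omega$ maps to the quadric $\{w=0\}$, and both have dimension $4g-1$. The number $n_\Omega(\varphi)$ counts the preimages of $\varphi$ at which this map is a local isomorphism, which proves the semicontinuity. At a point $(y,\varphi)$ of the source we use the Hodge metric of $C_y$, whose volume form is the Euclidean measure on $U^{2g}$. In this metric $\|dw\|^2=\|\varphi\|^2=2\tr P$. The Jacobian of the map is the sum of the squared absolute values of the maximal minors of $d\xi_\varphi$. Changing variables, we find
\[
J=\frac12\int_\Omega\int_{\E_y^{\oplus2}}\ \sum_{|K|=2g-1}\ \bigwedge_{j\in K}\big(\tfrac i2\,d\xi_j\wedge d\overline{\xi}_j\big)\ e^{-\pi\|\varphi\|^2}d\varphi ,
\]
where $\xi_1,\dots,\xi_{2g}$ are the components of $\xi_\varphi$ in a unitary frame.

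Up to sign $d\xi_j=\sum_l\Theta_{jl}\varphi^{l}$, where the $\varphi^l$ are unitary coordinates on $\E_y^{\oplus2}$ and $\Theta$ is the second fundamental form of $\E^{\oplus2}$. By Wick's formula the Gaussian integral of the term indexed by $K$ is the corresponding principal minor of the matrix of $2$-forms $\frac i{2\pi}\Theta\wedge\overline\Theta{}^{\,t}$. By Griffiths' curvature formula the sum of these minors is the Chern form $c_{2g-1}(\E^{\oplus2})=2\omega_g$. Hence $J=\int_\Omega\omega_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_equi}]
The sum of $n_\Omega(\varphi)$ over $\varphi\in\Lambda^{2g}$ with $Q(\varphi)=\beta$ counts the immersions of class $\beta$, up to translation, from curves in $\Omega$. Those which are not birational onto their image come from isolated points of $Z'$, so there are $O(d^{2g-4+\eps})$ of them by Lemmas \ref{lem_bound} and \ref{lem_count}. The others give immersed hyperelliptic curves with trivial stabilizer, each of which arises exactly twice, from $\pm\varphi$.

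The function $n_\Omega$ is invariant under scaling, and on $Q^{-1}(\beta_0)$ it is an increasing limit of continuous functions of compact support. Euler's formula for $\zeta(2n)$ and \eqref{hodge} give
\[
\frac{(2\pi)^{4g-2}\,I_g}{(2g-1)!\,(2g-3)!\,\zeta(2g)\zeta(2g-2)}=\gamma_g .
\]
So if $N(\Omega)$ is the number of the curves in the theorem whose moduli lie in $\Omega$, Lemmas \ref{lem_circle} and \ref{lem_volume} show that
\[
\liminf\frac{N(\Omega)}{H_g(d,m)}\ge\frac1{2I_g}\int_\Omega\omega_g .
\]
Every open subset of the coarse space is, up to measure zero, a countable disjoint union of such balls. The inequality therefore holds for all open sets.

The Chern forms of the Hodge metric compute the Chern numbers of the extended Hodge bundle \cite{Mumford}. Since a general curve has two automorphisms, the integral of $\omega_g$ over the coarse space is $2I_g$, and the right side is a probability measure. On the other hand the total number of our curves is at most $N_g(A,\beta)$, which is $(1+o(1))H_g(d,m)$ by Theorem \ref{thm_main}. This gives the asymptotic formula, and the equidistribution follows from the portmanteau theorem.
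\end{proof}

\section{Applications}\label{section_applications}

We return first to the setting of \cite{AR}, that of a generic polarized abelian surface, but we allow any type of polarization. Theorem \ref{thm_equi} then needs no condition on $\ell$.

\begin{corollary}
Let $g\ge4$, and let $(A,L)$ be a very general polarized abelian surface of type $(d_1,d_2)$, with $d_1\mid d_2$. As $d=d_1d_2\to\infty$, the number of distinct hyperelliptic curves of genus $g$ in $|L|$ is asymptotic to $d^2H_g(d,d_1)$, and the proportion of them which are immersed tends to one.
\end{corollary}

\begin{proof}
The numbers in question are the same for all very general surfaces of a given type. It is enough, then, to find one surface of each type on which $\ell$ exceeds a positive absolute constant, since very general surfaces are dense near it. Write $n=d_2/d_1=ab+c$ with $a=\lfloor\sqrt n\rfloor$ and $0\le c<a$, and consider
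\[
\beta=d_1\,(a\,x_1\wedge x_2+b\,x_3\wedge x_4+x_1\wedge x_4+c\,x_2\wedge x_3)\in{\textstyle\bigwedge^2}\Z^4,
\]
where $x_1,\dots,x_4$ is the standard basis. This class has type $(d_1,d_2)$, and $\beta/\sqrt d$ has Pfaffian one and bounded entries. We may therefore choose compatible complex structures on $\R^4/\Z^4$ for which the metrics stay in a compact set. Now apply Theorems \ref{thm_main} and \ref{thm_equi}.
\end{proof}

At the other extreme, let $A$ be a fixed simple abelian surface over $\overline\Q$, and let $\theta$ be an ample class. Translate each hyperelliptic curve so that a Weierstrass point maps to the origin. It is then rigid, hence defined over $\overline\Q$, and its image in the Kummer surface $A/\pm1$ is a rational curve. Gazaki and Love \cite{GL} use such curves to produce rational equivalences between zero-cycles, and they construct them, for infinitely many genera, when the surface is isogenous to a product. For simple $A$ our theorems show that every genus $g\ge2$ occurs in the class $n\theta$ for all large $n$. For $g\ge4$ the number of these curves has order $n^{4g-6}$, and their moduli have the same limiting distribution whatever the choice of $A$ and $\theta$.

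\begin{thebibliography}{99}

\bibitem{AR} G.~E. Andrews and S.~C.~F. Rose, \emph{MacMahon's sum-of-divisors functions, Chebyshev polynomials, and quasi-modular forms}, J. Reine Angew. Math. \textbf{676} (2013).

\bibitem{BKT} B.~Bakker, B.~Klingler and J.~Tsimerman, \emph{Tame topology of arithmetic quotients and algebraicity of Hodge loci}, J. Amer. Math. Soc. \textbf{33} (2020).

\bibitem{BF} K.~Behrend and B.~Fantechi, \emph{The intrinsic normal cone}, Invent. Math. \textbf{128} (1997).

\bibitem{BC} T.~Blomme and F.~Carocci, \emph{Multiple cover formulas for abelian surfaces via correlated invariants}, arXiv:2512.08357.

\bibitem{BGS} P.~Bor\'owka, P.~Grossi and A.~Shatsila, \emph{Hyperelliptic curves on $(1,d)$ abelian surfaces for $d\le15$}, arXiv:2610.40989.

\bibitem{BOPY} J.~Bryan, G.~Oberdieck, R.~Pandharipande and Q.~Yin, \emph{Curve counting on abelian surfaces and threefolds}, Algebr. Geom. \textbf{5} (2018); numbering as in arXiv:1506.00841.

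\bibitem{DSZ} M.~R. Douglas, B.~Shiffman and S.~Zelditch, \emph{Critical points and supersymmetric vacua, III: string/M models}, Comm. Math. Phys. \textbf{265} (2006).

\bibitem{DM} L.~van den Dries and C.~Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. \textbf{85} (1994).

\bibitem{FP1} C.~Faber and R.~Pandharipande, \emph{Logarithmic series and Hodge integrals in the tautological ring}, Michigan Math. J. \textbf{48} (2000).

\bibitem{FP2} C.~Faber and R.~Pandharipande, \emph{Relative maps and tautological classes}, J. Eur. Math. Soc. \textbf{7} (2005).

\bibitem{FMT} J.~Franke, Yu.~I. Manin and Yu.~Tschinkel, \emph{Rational points of bounded height on Fano varieties}, Invent. Math. \textbf{95} (1989).

\bibitem{Fulton} W.~Fulton, \emph{Intersection theory}, second ed., Springer, 1998.

\bibitem{GL} E.~Gazaki and J.~Love, \emph{Hyperelliptic curves mapping to abelian varieties and applications to Beilinson's conjecture for zero-cycles}, preprint (2023).

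\bibitem{GT} B.~Green and T.~Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. \textbf{175} (2012).

\bibitem{Hain} R.~Hain, \emph{Normal functions and the geometry of moduli spaces of curves}, Handbook of Moduli, Vol.~I, International Press, 2013.

\bibitem{KLM} A.~L. Knutsen, M.~Lelli-Chiesa and G.~Mongardi, \emph{Severi varieties and Brill--Noether theory of curves on abelian surfaces}, J. Reine Angew. Math. \textbf{749} (2019).

\bibitem{KV} A.~Kresch and A.~Vistoli, \emph{On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map}, Bull. London Math. Soc. \textbf{36} (2004).

\bibitem{MacMahon} P.~A. MacMahon, \emph{Divisors of numbers and their continuations in the theory of partitions}, Proc. London Math. Soc. (2) \textbf{19} (1921).

\bibitem{Mumford} D.~Mumford, \emph{Hirzebruch's proportionality theorem in the non-compact case}, Invent. Math. \textbf{42} (1977).

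\bibitem{Ob} G.~Oberdieck, \emph{Gromov--Witten theory and Noether--Lefschetz theory for holomorphic-symplectic varieties}, Forum Math. Sigma \textbf{10} (2022).

\bibitem{OP} G.~Oberdieck and A.~Pixton, \emph{Holomorphic anomaly equations and the Igusa cusp form conjecture}, Invent. Math. \textbf{213} (2018).

\bibitem{PS} Y.~Peterzil and S.~Starchenko, \emph{Definability of restricted theta functions and families of abelian varieties}, Duke Math. J. \textbf{162} (2013).

\bibitem{Pirola} G.~P. Pirola, \emph{Curves on generic Kummer varieties}, Duke Math. J. \textbf{59} (1989).

\bibitem{Rose} S.~C.~F. Rose, \emph{Counting hyperelliptic curves on an Abelian surface with quasi-modular forms}, Commun. Number Theory Phys. \textbf{8} (2014).

\bibitem{Schmidt} W.~M. Schmidt, \emph{Asymptotic formulae for point lattices of bounded determinant and subspaces of bounded height}, Duke Math. J. \textbf{35} (1968).

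\bibitem{TT} S.~Tayou and N.~Tholozan, \emph{Equidistribution of Hodge loci II}, Compos. Math. \textbf{159} (2023).

\end{thebibliography}

\end{document}
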